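\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{add}[defn]{Addendum}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title{Symplectic manifolds that cannot be cut into K\"ahler pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a closed symplectic manifold and let $S \subset X$
be a closed hypersurface whose characteristics are the orbits of a
free circle action. If we split $X$ along $S$ and shrink every
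characteristic to a point, we obtain closed symplectic manifolds from
which $X$ is recovered as a symplectic sum. The same can be done when
$S$ is allowed to branch like a tropical hyperplane, with tori instead
of circles being shrunk along the branch locus. We call such an $S$ a
{\em cutting} of $X$ (see definition~\ref{D:Cutting}), we call the
resulting closed manifolds its {\em pieces}, and we say that $X$ is a
{\em multifold sum} of the pieces. This is the symplectic counterpart
of a semistable degeneration, in which the pieces are the components
of the singular fiber.

The two-fold sum was developed by Gompf~\cite{Gompf} and by McCarthy
and Wolfson~\cite{McCarthyWolfson}, and its inverse by
Lerman~\cite{Lerman}. Symington~\cite{Symington} introduced a
three-fold sum, and the general constructions are due to Tehrani,
McLean and Zinger~\cite{TMZ} and to Tehrani and Zinger~\cite{TZ}. A
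sum of K\"ahler manifolds can be very far from K\"ahler, because the
divisors along which one sums need only be symplectic. Gompf realized
every finitely presented group in this way. One is thus led to ask
whether K\"ahler manifolds are the only pieces ever needed, at least
after blowing up and deforming. This is one form of the problem,
stated at the beginning of Auroux's survey~\cite{Auroux}, of finding
operations that relate arbitrary symplectic manifolds to K\"ahler
ones. The restrictions on sums that we know of, such as those of
Stipsicz~\cite{Stipsicz} and Usher~\cite{Usher}, concern two-fold sums
in dimension four. Here we answer the question for all multifold sums,
in every dimension in which non-K\"ahler symplectic manifolds exist.

\begin{thm} \label{T:Main}
For every $n \geq 2$ there is a closed symplectic $2n$-manifold $X$
such that neither $X$, nor any manifold obtained from $X$ by a
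sequence of symplectic deformations, blow-ups and blow-downs, is a
multifold sum of manifolds homotopy equivalent to K\"ahler manifolds.

Moreover, there are a closed symplectic $6$-manifold with $c_1=0$ and
a closed monotone symplectic $12$-manifold which are not such sums for
any choice of symplectic form.
\end{thm}

There is no restriction on the number of pieces, a piece may be glued
to itself, and the divisors need not be complex. The theorem is about
a single multifold sum. It extends to many iterated sums
(addendum~\ref{A:Iterated}), but we make no claim about arbitrary
iterations.

The examples themselves are known. They are Reznikov's twistor spaces
of hyperbolic manifolds~\cite{Reznikov} and the Donaldson submanifolds
of these spaces considered by Fine and Panov~\cite{FinePanovDom}. They
are not K\"ahler by the work of Sampson~\cite{Sampson} and of Carlson
and Toledo~\cite{CarlsonToledo}. The new point is that this
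obstruction survives every cutting, because the circles that are
shrunk are forced to be contractible.

\section{Tools and ingredients}

Apart from charts and covering spaces, all manifolds below are closed,
connected and oriented. Symplectic manifolds are oriented by their
symplectic forms, and $X$ always has dimension $2n \geq 4$. Homology
and cohomology have real coefficients unless we say otherwise.
``Hyperbolic'' means of constant curvature $-1$. One manifold {\em
dominates} another if it maps to it with nonzero degree.

We first describe the local picture of a cutting. Let $0 \leq r \leq
n$, let $T^r = (\R/\Z)^r$, and let $B \subset \R^r$ and $B' \subset
\R^{2n-2r}$ be open balls centered at the origin. A {\em model of rank
$r$} is the manifold $U = T^r \times B \times B'$, with coordinates
$(\theta,\mu,y)$ and symplectic form
\[ \omega = \sum_{i=1}^r d\mu_i \wedge d\theta_i + \omega', \]
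where $\omega'$ is the standard form on $B'$. Let $e_i =
\partial/\partial\theta_i$ for $1 \leq i \leq r$, and set
\[ \mu_0 = 0, \qquad e_0 = 0, \qquad
\theta_0 = -(\theta_1 + \cdots + \theta_r). \]
Then $\imath_{e_i}\omega = -d\mu_i$ for $0 \leq i \leq r$. The model
is the union of the $r+1$ regions
\[ R_i = \{ \mu_i \leq \mu_j \mbox{ for all } 0 \leq j \leq r \}, \]
which meet along the walls $W_{ij} = R_i \cap R_j$, $i \neq j$.

\begin{defn} \label{D:Cutting}
A closed subset $S \subset X$ is a {\em cutting} if every $x \in X$
has a neighborhood symplectomorphic to a model $U$ in such a way that
$x \in T^r \times \{0\} \times \{0\}$ and $S \cap U$ is the union of
the walls. We call these neighborhoods {\em charts}.
\end{defn}

Given a point $p$ in a chart, let $I$ be the set of indices $i$ with
$p \in R_i$, and call $|I|-1$ the {\em depth} of $p$. The depth does
not depend on the chart, since $|I|$ is the number of local components
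of $X \setminus S$ at $p$. The points of depth $d$ form a coisotropic
submanifold of codimension $d$. Its characteristic leaf through $p$ is
the $d$-torus tangent to the vectors $e_i - e_j$ with $i,j \in I$. We
call these leaves {\em vanishing tori}, or {\em vanishing circles}
when $d=1$. Note that the fundamental group of a chart is generated by
the $\theta_i$-circles, and that the $\theta_i$-circle is freely
homotopic in the chart to a vanishing circle in $W_{0i}$.

Let $c \colon X \to X_0$ be the quotient map that collapses each
vanishing torus to a point. The space $X_0$ is compact and Hausdorff.
In a chart, put
\[ z_i = \bigl(\mu_i - \min_j \mu_j\bigr)^{1/2}\,
e^{2\pi\sqrt{-1}\,\theta_i}, \qquad 0 \leq i \leq r. \]
Then $(z_0,\ldots,z_r,y)$ identifies $c(U)$ with an open subset of
$\{z_0 z_1 \cdots z_r = 0\} \times B'$, and $c(R_i)$ with the branch
$\{z_i=0\}$. Thus $X_0$ has normal crossings, and in particular it is
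locally contractible. Separating the local branches gives a closed
topological manifold which contains $X \setminus S$ as the complement
of a set of codimension two, and which is therefore oriented. Its
components $X_1,\ldots,X_k$ are the {\em pieces} of the cutting. We
write $\nu_i \colon X_i \to X_0$ for the natural maps.

\begin{rmk}
A symplectic sum along disjoint smooth divisors, including a sum of a
manifold with itself, has a cutting with charts of rank at most one.
It consists of the middle levels of the necks, and its pieces are the
summands~\cite{Lerman}. More generally, a cutting configuration in the
sense of~\cite{TZ} determines a cutting. The regions into which it
divides $X$ are locally the sets on which one component of a moment
map is smallest, and the normal form of a Hamiltonian torus action
near a free orbit supplies the charts. The smoothings of normal
crossings symplectic varieties constructed in~\cite{TMZ} carry such
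configurations; see~\cite[section~2.2]{TZ}. In all these cases the
pieces are smooth and symplectic, but we will only use their topology.
\end{rmk}

We rely on three known results. The first is the obstruction to being
K\"ahler.

\begin{thm}[Sampson~\cite{Sampson}, Carlson and
Toledo~\cite{CarlsonToledo}] \label{T:Sampson}
Every continuous map from a closed K\"ahler manifold to a closed
hyperbolic manifold $N$ induces the zero map on $H^j(N)$ for $j \geq
3$.
\end{thm}

Indeed, such a map is homotopic to a harmonic one~\cite{EellsSampson},
and Sampson shows that the harmonic map has rank at most two.

The other two results provide the examples. Closed hyperbolic
manifolds exist in every dimension at least two~\cite{Borel}. If $N$
has dimension $2n \geq 4$, its {\em twistor space} $p \colon Z \to N$
is the bundle of orthogonal complex structures on $TN$ that induce the
given orientation. The fiber $F = SO(2n)/U(n)$ is a simply connected
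K\"ahler manifold with $b_2(F)=1$, of complex dimension $n(n-1)/2$.

\begin{thm}[Reznikov~\cite{Reznikov}, Fine and
Panov~\cite{FinePanovCY}] \label{T:Twistor}
The twistor space of a hyperbolic manifold of dimension $2n \geq 4$
carries a symplectic form $\omega$. For this form $c_1 = 0$ if $n=2$,
and $c_1$ is a positive multiple of $[\omega]$ if $n \geq 3$.
\end{thm}

\begin{thm}[Donaldson~\cite{Donaldson}] \label{T:Donaldson}
Let $(Z,\omega)$ be a closed symplectic manifold of dimension at least
six with $[\omega]$ integral. For all large $\ell$ there is a
connected symplectic submanifold of codimension two, Poincar\'e dual
to $\ell[\omega]$, whose inclusion induces an isomorphism of
fundamental groups.
\end{thm}

Our own ingredients are the following three propositions, which are
proved in section~\ref{S:Proofs}. The first is the main one.

\begin{propn} \label{P:Circles}
Suppose that $\pi_1(X)$ is isomorphic to the fundamental group of a
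closed hyperbolic manifold of dimension $m \geq 3$. Then every
vanishing circle of every cutting of $X$ is contractible in $X$.
\end{propn}

\begin{rmk}
The bound on $m$ is needed. If $\Sigma$ is a hyperbolic surface and
$\gamma \subset \Sigma$ is an essential simple closed curve, then
$\gamma \times S^2$ is a cutting of $\Sigma \times S^2$ whose
vanishing circles are parallel to $\gamma$. When the vanishing circles
are essential, a map from $X$ to an aspherical manifold is defined
only on the complement of a divisor in each piece. Since that divisor
need not be complex, theorem~\ref{T:Sampson} gives no information
about it.
\end{rmk}

\begin{propn} \label{P:Maps}
Let $S$ be a cutting of $X$ and let $f \colon X \to N$ be a map to a
hyperbolic manifold which sends every vanishing circle to a
contractible loop. Then $f$ is homotopic to $g \circ c$ for some map
$g \colon X_0 \to N$.
\end{propn}

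\begin{propn} \label{P:Classes}
For every cutting of $(X,\omega)$ we have $c_*[X] = \sum_i
\nu_{i*}[X_i]$, and there is a class $\Omega \in H^2(X_0)$ with
$c^*\Omega = [\omega]$.
\end{propn}

\section{How the ingredients give the theorem}

\begin{lemma} \label{L:Criterion}
Let $N$ be a hyperbolic manifold and let $f \colon X \to N$ induce an
isomorphism of fundamental groups. Suppose that
\[ \langle f^*u \cup [\omega]^{n-j}, [X] \rangle \neq 0 \]
for some $u \in H^{2j}(N)$ with $2 \leq j \leq n$. Then every cutting
of $X$ has a piece $X_i$ which admits a map $g_i \colon X_i \to N$
with $g_i^*u \neq 0$. This piece is not homotopy equivalent to a
K\"ahler manifold.
\end{lemma}

\begin{proof}
Since $u \neq 0$, the dimension of $N$ is at least four. By
proposition~\ref{P:Circles} the vanishing circles are contractible, so
proposition~\ref{P:Maps} gives $g \colon X_0 \to N$ with $f \simeq g
\circ c$. Put $g_i = g \circ \nu_i$. By proposition~\ref{P:Classes},
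\begin{align*}
\langle f^*u \cup [\omega]^{n-j}, [X] \rangle
&= \langle g^*u \cup \Omega^{n-j}, c_*[X] \rangle \\
&= \sum_i \langle g_i^*u \cup (\nu_i^*\Omega)^{n-j}, [X_i] \rangle .
\end{align*}
Hence $g_i^*u \neq 0$ for some $i$. As $u$ has degree at least four,
the last claim follows from theorem~\ref{T:Sampson}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T:Main}]
Let $N$ be a hyperbolic $2n$-manifold, let $u \in H^{2n}(N)$ satisfy
$\langle u,[N] \rangle = 1$, and let $p \colon Z \to N$ be the twistor
space. Write $d = n(n-1)/2$, so that $\dim Z = 2(n+d)$. The fiber $F$
is simply connected, so $p$ induces an isomorphism of fundamental
groups.

Let $a \in H^2(Z)$ be the class of any symplectic form on $Z$. If
$a|_F$ were zero, the Serre spectral sequence would show that $a$ is
pulled back from $N$. This would give $a^{n+d}=0$, which is
impossible. So $a|_F \neq 0$, and since $F$ is K\"ahler with
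$b_2(F)=1$ we get
\begin{equation} \label{E:Fiber}
\langle p^*u \cup a^d, [Z] \rangle = \pm \langle a^d, [F] \rangle
\neq 0 .
\end{equation}
Thus lemma~\ref{L:Criterion} applies to $Z$ with any symplectic form.
Taking $n=2$ and $n=3$ in theorem~\ref{T:Twistor} gives the examples
of dimensions $6$ and $12$.

For the first assertion we follow~\cite{FinePanovDom}. Perturb and
rescale the form of theorem~\ref{T:Twistor} so that its class $a$ is
integral, and apply theorem~\ref{T:Donaldson} $d$ times. At each step
the ambient dimension is at least $2n+2 \geq 6$. We obtain a
symplectic $2n$-manifold $X \subset Z$, Poincar\'e dual to a positive
multiple of $a^d$, with $\pi_1(X) \cong \pi_1(Z)$.
By~(\ref{E:Fiber}), the restriction of $p$ to $X$ has nonzero degree.
So $X$ has the following property:
\begin{itemize}
\item[$(*)$] there is a map to $N$ of nonzero degree which induces an
isomorphism of fundamental groups.
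\end{itemize}
Property $(*)$ does not involve the symplectic form, so it is
preserved by deformations. A blow-down map $\widehat{X} \to X$ has
degree one and induces an isomorphism of fundamental groups. Since $N$
is aspherical, every map $\widehat{X} \to N$ factors through it up to
homotopy. Hence $\widehat{X}$ has property $(*)$ if and only if $X$
does. Therefore every manifold obtained from $X$ by deformations,
blow-ups and blow-downs has property $(*)$, and
lemma~\ref{L:Criterion} applies to it with $j=n$.
\end{proof}

The proof shows that every cutting of a manifold with property $(*)$
has a piece which dominates $N$. This lets us enlarge the supply of
pieces. Let $\cK_n$ be the smallest class of symplectic $2n$-manifolds
which contains those homotopy equivalent to K\"ahler manifolds, and
which is closed under deformations, blow-ups, blow-downs and sums of
the following two kinds:
\begin{enumerate}
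\item multifold sums in which every vanishing circle has finite order
in the fundamental group of the sum;
\item sums along disjoint smooth divisors, each component of which has
a normal bundle with non-torsion Euler class.
\end{enumerate}

\begin{add} \label{A:Iterated}
A symplectic $2n$-manifold with property $(*)$ is not a multifold sum
of members of $\cK_n$.
\end{add}

\begin{proof}
It suffices to show that no member of $\cK_n$ dominates $N$. This
holds for K\"ahler manifolds by theorem~\ref{T:Sampson}. It is
preserved by homotopy equivalences and deformations, and by blow-ups
and blow-downs as in the preceding proof.

Now let $M$ be a sum, of one of the two kinds, of manifolds that do
not dominate $N$, and let $f \colon M \to N$ be any map. We claim that
$f$ sends every vanishing circle to a contractible loop. For the first
kind this holds because $\pi_1(N)$ is torsion-free. For the second,
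let $W$ be a component of the cutting. It is a principal circle
bundle, so its fiber is central in $\pi_1(W)$. If the fiber had
nontrivial image, then $f_*\pi_1(W)$ would lie in the centralizer of a
nontrivial element of $\pi_1(N)$, which is infinite cyclic. Some class
in $H^1(W;\Z)$ would then be nonzero on the fiber, and by the Gysin
sequence the Euler class would be torsion. This proves the claim.

By propositions~\ref{P:Maps} and~\ref{P:Classes}, the degree of $f$ is
a sum of degrees of maps from the pieces to $N$. Hence it is zero.
\end{proof}

\begin{rmk}
A manifold that dominates $N$ has simplicial volume at least that of
$N$, and this can be made arbitrarily large by replacing $N$ with a
finite cover~\cite{Gromov}. So in each dimension the first assertion
of theorem~\ref{T:Main} remains true if we allow as further pieces all
manifolds of simplicial volume below a given bound. In particular, no
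finite list of non-K\"ahler pieces is enough.
\end{rmk}

\begin{rmk}
The fundamental group alone is no obstruction. Gompf's
construction~\cite{Gompf} gives a symplectic $4$-manifold with
fundamental group $\pi_1(N)$ by summing a product of surfaces with
rational elliptic surfaces along disjoint tori. The obstruction in
lemma~\ref{L:Criterion} lies in the position of the fundamental class
in the homology of that group. Note also that the piece found in the
lemma may have a larger fundamental group than $X$. This is why the
lemma cannot simply be applied again to that piece.
\end{rmk}

\section{Proofs of the ingredients} \label{S:Proofs}

To prove proposition~\ref{P:Circles} we pass to a cover of $X$ with
infinite cyclic fundamental group. There the walls with essential
vanishing circles, suitably weighted, form a compact cycle of
codimension one. The symplectic form shows that this cycle is nonzero
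in homology, while the fundamental group shows that there is no such
homology. The first step uses the pairing of a closed $1$-form with
$\omega^{n-1}$, which is familiar from the study of symplectic circle
actions; see for instance~\cite{LuptonOprea}.

\begin{proof}[Proof of proposition~\ref{P:Circles}]
Let $N = \Gamma \backslash \Hyp^m$ be the hyperbolic manifold, and
identify $\pi_1(X)$ with $\Gamma$. Every nontrivial element of
$\Gamma$ translates along a unique geodesic of $\Hyp^m$, and the
stabilizer $C$ of that geodesic in $\Gamma$ is infinite cyclic.
Uniqueness of the geodesic has two consequences:
\begin{itemize}
\item[(a)] if $A \subset \Gamma$ is abelian and $A \cap C \neq 1$,
then $A \subset C$;
\item[(b)] if $h \in \Gamma$ and $hCh^{-1} \cap C \neq 1$, then $h \in
C$.
\end{itemize}
Suppose that some vanishing circle is not contractible. Choose such a
subgroup $C$ containing its class, and let $q \colon Y \to X$ be the
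connected cover with $\pi_1(Y) = C$. We keep the notation $\omega$ for
$q^*\omega$. Let $w$ be a closed $1$-form on $Y$ whose integral over a
generator of $C$ is $1$.

\medskip
\noindent{\em Step 1: lifting the charts.}
Let $U$ be a chart. Call a component of $q^{-1}(U)$ {\em essential} if
it contains a loop which is not contractible in $Y$. We claim that
there is at most one essential component, and that $q$ maps it
diffeomorphically onto $U$.

Let $A \subset \Gamma$ be the image of $\pi_1(U) \cong \Z^r$. The
components of $q^{-1}(U)$ correspond to the double cosets $CgA$. The
fundamental group of the component $CgA$ has image $C \cap gAg^{-1}$
in $C$, and its degree over $U$ is the index of this subgroup in
$gAg^{-1}$. If the component is essential, then $gAg^{-1} \subset C$
by (a), so the degree is one. If $Cg'A$ is also essential, take $1
\neq \alpha \in A$ and put $h = g'g^{-1}$. Then $g'\alpha g'^{-1}$
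lies in $hCh^{-1} \cap C$, so $h \in C$ by (b) and the two components
coincide. This proves the claim.

\medskip
\noindent{\em Step 2: a compact cycle.}
Let $S_1 \subset Y$ be the preimage of the set of points of depth one.
It is a smooth hypersurface, in general not closed. Near a point of
$S_1$ choose a defining function $\mu$. Orient $S_1$ there as the
boundary of $\{\mu \leq 0\}$, and orient its characteristics by the
vector field $v$ with $\imath_v\omega = -d\mu$. Let $a$ be the
integral of $w$ over the characteristic through the given point if
that characteristic is closed, and let $a=0$ otherwise. By step~1,
applied to charts of rank one, $a$ is locally constant. Reversing the
co-orientation reverses both the orientation of $S_1$ and the sign of
$a$. So the expression
\[ \eta(\beta) = \int_{S_1} a\,\beta , \]
for a $(2n-1)$-form $\beta$ on $Y$, does not depend on the local
choices. We show that $\eta$ is a closed current with compact support.

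On an inessential component over a chart, every closed characteristic
is contractible in $Y$. So $a=0$ and $\eta$ vanishes there. Identify
an essential component with the model $U$, let $w_i$ be the integral
of $w$ over the $\theta_i$-circle for $i \geq 1$, and let $w_0=0$. On
$W_{ij}$ use the defining function $\mu_i - \mu_j$. It orients
$W_{ij}$ as part of the boundary of $R_i$, and the corresponding
vector field is $v = e_i - e_j$. Thus $a = w_i - w_j$ on $W_{ij}$. If
$\beta$ has compact support in $U$, Stokes' theorem gives
\[ \eta(\beta) = \sum_{i<j} (w_i - w_j) \int_{W_{ij}} \beta
= \sum_i w_i \int_{\partial R_i} \beta
= \sum_i w_i \int_{R_i} d\beta . \]
Hence the integral defining $\eta$ converges locally, and $\eta$
vanishes on exact forms with primitives supported in $U$. Since being
closed is a local property, $\eta$ is a closed current on $Y$.

Finally, choose finitely many charts $U_\alpha$ and compact sets
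$K_\alpha \subset U_\alpha$ such that the $K_\alpha$ cover $X$. A
point at which $a \neq 0$ lies over some $K_\alpha$, in the essential
component over $U_\alpha$. By step~1, the points of that component
lying over $K_\alpha$ form a compact set. So $\eta$ has compact
support, and it defines a class $[\eta] \in H_{2n-1}(Y)$.

\medskip
\noindent{\em Step 3: the class $[\eta]$ is nonzero.}
We evaluate $\eta$ on the closed form $w \wedge \omega^{n-1}$. The
part of $S_1$ where $a \neq 0$ is covered by countably many essential
components over charts of rank one. In such a component
\[ \omega = d\mu_1 \wedge d\theta_1 + \omega', \qquad
S_1 = T^1 \times \{0\} \times B'. \]
With the defining function $\mu_1$, the hypersurface $S_1$ is oriented
by $d\theta_1 \wedge (\omega')^{n-1}$, the restriction of $\omega$ to
it is $\omega'$, and $a$ is the integral of $w$ over the
$\theta_1$-circle. Integrating first over this circle, we find for
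every measurable $E \subset B'$ that
\[ \int_{T^1 \times \{0\} \times E} a\, w \wedge \omega^{n-1}
= a^2 \int_E (\omega')^{n-1} \geq 0 . \]
The set $\{a \neq 0\}$ is a countable disjoint union of sets of this
form. It is open in $S_1$, and it is not empty, because the vanishing
circle used to choose $C$ lifts to a noncontractible closed
characteristic in $Y$. Therefore $\eta(w \wedge \omega^{n-1}) > 0$,
and $[\eta] \neq 0$.

\medskip
\noindent{\em Step 4: $H_{2n-1}(Y) = 0$.}
Let $V$ be the $\Gamma$-module of finitely supported real functions on
$C \backslash \Gamma$, and let $N_C = C \backslash \Hyp^m$. Since $X$
and $N$ are compact,
\[ H^1_c(Y) \cong H^1(X;V), \qquad H^1_c(N_C) \cong H^1(N;V) . \]
First cohomology with local coefficients depends only on the
fundamental group, so both of these are $H^1(\Gamma;V)$. Poincar\'e
duality on the oriented manifolds $Y$ and $N_C$ now gives
\[ H_{2n-1}(Y) \cong H^1_c(Y) \cong H^1_c(N_C) \cong H_{m-1}(N_C) . \]
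But $N_C$ is homotopy equivalent to a circle and $m-1 \geq 2$, so the
last group is zero. This contradicts step~3.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P:Maps}]
Let $\Gamma = \pi_1(N)$, and let $P \to X$ be the principal
$\Gamma$-bundle obtained by pulling back the universal cover of $N$.
The fundamental group of a chart is generated by loops freely
homotopic to vanishing circles, so $P$ is trivial over every chart
$U$. In particular each vanishing torus lifts homeomorphically to
every sheet over a chart containing it. Let $P_0$ be obtained from $P$
by collapsing each of these lifts to a point.

A chart is a union of fibers of $c$, so $c(U)$ is open in $X_0$, and
the part of $P_0$ over it is $c(U) \times \Gamma$. Thus $P_0 \to X_0$
is a principal $\Gamma$-bundle with $c^*P_0 \cong P$. Since $N$ is a
classifying space for $\Gamma$, the bundle $P_0$ is classified by a
map $g \colon X_0 \to N$. The maps $f$ and $g \circ c$ classify
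isomorphic bundles, so they are homotopic.
\end{proof}

\begin{proof}[Proof of proposition~\ref{P:Classes}]
The set $D = c(S)$ has dimension at most $2n-2$, so the map
$H_{2n}(X_0) \to H_{2n}(X_0,D)$ is injective. The second group is the
top locally finite homology of the oriented manifold $X_0 \setminus D
= X \setminus S$. Both $c_*[X]$ and $\sum_i \nu_{i*}[X_i]$ map to its
fundamental class, so they are equal.

To construct $\Omega$ we define three sheaves on $X_0$. For $O \subset
X_0$ open, let $\cA^0(O)$ be the space of smooth functions on
$c^{-1}(O)$. Let $\cA^1(O)$ be the space of smooth $1$-forms on
$c^{-1}(O)$ whose integral over every vanishing circle in $c^{-1}(O)$
is zero. Let $\cA^2$ be the image sheaf of $\cA^1$ under $d$. We claim
that
\begin{equation} \label{E:Resolution}
0 \longrightarrow \R \longrightarrow \cA^0
\stackrel{d}{\longrightarrow} \cA^1
\stackrel{d}{\longrightarrow} \cA^2 \longrightarrow 0
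\end{equation}
is exact. The images of the charts form a basis for the topology of
$X_0$, so it suffices to look at charts. They are connected, which
gives exactness at $\cA^0$. Their first homology is generated by
vanishing circles, so a closed form in $\cA^1(c(U))$ is exact. This
gives exactness at $\cA^1$, and exactness at $\cA^2$ holds by
definition.

In a chart we have $\omega = d\lambda$, where $\lambda = \sum_{i \geq
1} \mu_i\,d\theta_i + \lambda'$ and $\lambda'$ is a primitive of
$\omega'$ on $B'$. The integral of $\lambda$ over a vanishing circle
in $W_{ij}$ is $\pm(\mu_i - \mu_j)$, which is zero on that wall. Hence
$\omega$ is a global section of $\cA^2$. Let $\Omega \in H^2(X_0)$ be
its image under the two connecting homomorphisms
of~(\ref{E:Resolution}). Here sheaf and singular cohomology agree,
because $X_0$ is compact, Hausdorff and locally contractible.

Let $\cE^k$ be the sheaf of smooth $k$-forms on $X$, and let
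$\cE^2_{\mathrm{cl}}$ be the sheaf of closed $2$-forms. The inverse
image of~(\ref{E:Resolution}) under $c$ maps to the exact sequence
\[ 0 \longrightarrow \R \longrightarrow \cE^0 \longrightarrow \cE^1
\longrightarrow \cE^2_{\mathrm{cl}} \longrightarrow 0 , \]
by the identity on $\R$. The connecting homomorphisms of this sequence
send a closed $2$-form to its de Rham class, up to a universal sign.
By naturality $c^*\Omega = \pm[\omega]$, and we change the sign of
$\Omega$ if necessary.
\end{proof}

\end{document}
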